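\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\shd}{\operatorname{sh}_\delta}

\begin{document}
\title[A short proof of the Heintze--Reilly inequality]{A short proof of the Heintze--Reilly inequality in a negatively curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension $n\ge 2$, isometrically immersed in a Cartan--Hadamard manifold of sectional curvature at most $\delta<0$. Answering a question of Heintze, Niu and Xu showed that
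$$\lambda_1(M)\le n\left(\delta+\frac{1}{\Vol M}\int_M|H|^2\dvol\right),$$
with equality only if $M$ is minimal in a metric sphere. We give a short self-contained proof, in which the inequality and its equality case are both read off from the expansion of one square. The same expansion covers short closed curves.
\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy $\int_M|H|^2$ measures how much a submanifold $M$ bends in its ambient space, and it is a classical problem to bound it from below by the intrinsic geometry of $M$. In a Cartan--Hadamard manifold, that is, a complete simply connected manifold of nonpositive sectional curvature, one expects the Euclidean bounds to persist, and to improve when the curvature is negative. The purpose of this note is to give a simple proof of the sharp bound of this kind in terms of the first eigenvalue.

Throughout, $M$ is a closed connected Riemannian $n$-manifold, isometrically immersed in $N^{n+k}$ with $k\ge1$. We write $\lambda_1(M)$ for the first nonzero eigenvalue of its Laplacian, and $H$ for its mean curvature vector, the trace of the second fundamental form divided by $n$. For $N=\mathbb R^{n+k}$ and $\delta=0$, Reilly \cite{Reilly} proved in 1977 that
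\begin{equation}\label{ineq-main}
\lambda_1(M)\le n\left(\delta+\frac{1}{\Vol M}\int_M|H|^2\dvol\right).
\end{equation}
In 1988 Heintze \cite{Heintze} extended \eqref{ineq-main} to submanifolds of suitable convex balls with sectional curvature $K_N\le\delta$, where $\delta\ge0$. For $\delta<0$ he obtained it only with $\max|H|^2$ in place of the average. He noted that by the work of Langer and Singer \cite{LS} it fails for some long curves in the hyperbolic plane, and asked whether it holds for small submanifolds. El Soufi and Ilias \cite{EI} proved it in 1992 in hyperbolic space, for all $n\ge 2$, by a conformal method. The general case was settled by Niu and Xu in 2021.

Put $\shd(r)=\sinh(\sqrt{-\delta}\,r)/\sqrt{-\delta}$.

\begin{theo}[{Niu--Xu \cite[Theorem 1.1]{NX}}]\label{thm-main}
Suppose that $N$ is a Cartan--Hadamard manifold with $K_N\le\delta<0$ and that $n\ge2$. Then $M$ satisfies \eqref{ineq-main}.

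If equality holds, then $M$ is minimally immersed in a metric sphere of $N$, whose radius $R$ is given by $\shd(R)=\sqrt{n/\lambda_1(M)}$.
\end{theo}

The theorem applies to a null-homotopic immersion into any complete manifold with $K_N\le\delta<0$, after lifting it to the universal cover.

Let us recall the known proof, taking $\delta=-1$. Let $r$ be the distance from a center of mass of $M$, let $X=\tanh r\,\nabla^Nr$, and let $\|\cdot\|_2$ be the volume-normalized $L^2$ norm. The main step in \cite{NX} is the product inequality
\begin{equation}\label{ineq-product}
\|H\|_2\,\|X\|_2\ge1.
\end{equation}
The divergence theorem and the Cauchy--Schwarz inequality give it only up to an error term of the wrong sign. To remove that term, Niu and Xu first establish the a priori bound $\|X\|_2+\|X^\bot\|_2\le n\|H\|_2$, and then compare two values of an auxiliary concave function. Chen and Gui \cite[\S2.3]{CG} follow the same route in their extension to other operators, and Chen and Gao \cite[\S3.2]{CGao} quote \eqref{ineq-product} in their recent bound for the harmonic mean of the first $n$ eigenvalues.

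Our proof uses none of these steps. We expand
$$\int_M|H+\mu X|^2,\qquad \mu=1+\frac{\lambda_1(M)}{n}.$$
Since $H$ is normal, this square contains the tangential term $\mu^2|X^\top|^2$. The error term is $\frac{2\mu}{n}|X^\top|^2$, and it is absorbed because $\mu>1\ge\frac2n$. What is left is \eqref{ineq-main} with an explicit remainder, whose vanishing is the equality statement.

The test functions and the two integral estimates \eqref{ineq-Rayleigh} and \eqref{ineq-Minkowski} that enter the expansion are due to Niu and Xu, who built on \cite{Heintze}. We derive them here directly from the textbook comparison theorems. Squares of this type are familiar in Euclidean space, from Simon's monotonicity formula \cite{Simon} and from the stability theory of Reilly's inequality \cite{ColGro}. Our contribution is the observation that, with the eigenvalue put into the coefficient, the square disposes of the difficulty caused by negative curvature.

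The condition $\mu\ge\frac2n$ also explains the length restriction in the companion result for curves, which we obtain from the same formula.

\begin{theo}[{Niu--Xu \cite[Theorem 1.2]{NX}}]\label{thm-curve}
Let $N$ be as in Theorem \ref{thm-main}, and let $\gamma$ be a regular closed curve in $N$ with geodesic curvature $\kappa$ and length $l\le2\pi/\sqrt{-\delta}$. Then
\begin{equation}\label{ineq-curve}
\int_\gamma\kappa^2\,ds\ge\frac{4\pi^2}{l}-\delta l.
\end{equation}
If equality holds, then $\gamma$ is a geodesic of a metric sphere whose radius $R$ is given by $\shd(R)=l/2\pi$.
\end{theo}

\section{Proof of Theorem \ref{thm-main}}

Multiplying the metric $g$ of $N$ by $-\delta$ multiplies distances by $\sqrt{-\delta}$, and divides $K_N$, $\lambda_1$ and $|H|^2$ by $-\delta$. We may therefore assume from now on that $\delta=-1$. We omit $\dvol$ from integrals over $M$.

Given $p\in N$, write the points of $N\setminus\{p\}$ as $\exp_p(r\theta)$, where $r>0$ and $\theta$ is a unit vector in $T_pN$. The curvature bound is used only through the Rauch and Hessian comparison theorems (see \cite[Chapter 11]{Lee}), which state that
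\begin{equation}\label{ineq-comparison}
g\ge dr^2+\sinh^2r\,|d\theta|^2,\qquad \Hess r\ge\coth r\,(g-dr^2)
\end{equation}
as quadratic forms. Define a function, a vector field, and a map $N\to T_pN$ by
$$f=\log\cosh r,\qquad X=\nabla^Nf=\tanh r\,\nabla^Nr,\qquad F=(\tanh r)\,\theta=\frac{\tanh r}{r}\exp_p^{-1}.$$
All three are smooth on $N$, because $\log\cosh r$ and $(\tanh r)/r$ are smooth functions of $r^2$. Note that $|F|=|X|=\tanh r$. Along $M$ we split $X=X^\top+X^\bot$ into tangential and normal parts, so that $X^\top=\nabla^Mf$.

The square described in the introduction gives the following estimate, proved in Section \ref{sec-square}.

\begin{pro}[Lower bound with remainder]\label{prop-square}
For every $n\ge1$, $p\in N$ and $\mu>0$,
\begin{equation}\label{ineq-square}
\begin{split}
\int_M|H|^2-\mu\Vol M\ge{}&\int_M|H+\mu X^\bot|^2+\mu\Big(\mu-\frac2n\Big)\int_M|X^\top|^2\\
&+\mu\Big(\Vol M-\mu\int_M|X|^2\Big).
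\end{split}
\end{equation}
\end{pro}

Rayleigh's principle tells us how to choose $p$ and $\mu$ so that the last term is nonnegative.

\begin{lem}[{cf. \cite[\S2]{NX}}]\label{lem-center}
Let $n\ge1$ and $\mu=1+\lambda_1(M)/n$. There is a point $p\in N$ for which
\begin{equation}\label{ineq-Rayleigh}
\mu\int_M|X|^2\le\Vol M.
\end{equation}
\end{lem}

\begin{proof}
The smooth function $q\mapsto\int_M\log\cosh d(q,\cdot)$ tends to infinity as $q$ leaves every compact set, so it attains its minimum at some $p$. Its gradient at $p$ is $-\int_MF$. Hence $\int_MF=0$.

Let $v$ be a unit vector at a point other than $p$. Since $d\theta(v)\perp\theta$, the first inequality in \eqref{ineq-comparison} gives
\begin{equation}\label{ineq-dF}
\begin{split}
|dF(v)|^2&=\frac{dr(v)^2}{\cosh^4r}+\tanh^2r\,|d\theta(v)|^2\\
&\le\frac{dr(v)^2+\sinh^2r\,|d\theta(v)|^2}{\cosh^2r}\le\frac1{\cosh^2r}=1-|X|^2.
\end{split}
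\end{equation}
The resulting bound extends to $p$ by continuity. Apply Rayleigh's principle to the components of $F$ in an orthonormal basis of $T_pN$ and add:
$$\lambda_1(M)\int_M|X|^2=\lambda_1(M)\int_M|F|^2\le\int_M|\nabla^MF|^2\le n\int_M\big(1-|X|^2\big).$$
This is \eqref{ineq-Rayleigh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\mu$ and $p$ as in Lemma \ref{lem-center}. Since $\mu>1\ge\frac2n$, all three terms on the right of \eqref{ineq-square} are nonnegative. Thus $\int_M|H|^2\ge\mu\Vol M$, which is \eqref{ineq-main}.

If equality holds, all three terms vanish. By the second, $\nabla^Mf=X^\top=0$, so $M$ lies in a metric sphere $S$ about $p$, of radius $R$ say. By the third, $\mu\tanh^2R=1$, that is, $\sinh^2R=n/\lambda_1(M)$. By the first, $H=-\mu X$ is normal to $S$. The mean curvature vector of $M$ in $S$ is the part of $H$ tangent to $S$, so $M$ is minimal in $S$.
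\end{proof}

\section{Lower bound of the Willmore energy by a square}\label{sec-square}

\begin{proof}[Proof of Proposition \ref{prop-square}]
By the second inequality in \eqref{ineq-comparison},
$$\Hess f=(1-\tanh^2r)\,dr^2+\tanh r\,\Hess r\ge g-df^2,$$
and the resulting bound extends to $p$ by continuity. Hence
$$\Delta_Mf=\tr_{TM}\Hess f+n\langle H,X\rangle\ge n-|X^\top|^2+n\langle H,X\rangle.$$
Since $\int_M\Delta_Mf=0$, we obtain
\begin{equation}\label{ineq-Minkowski}
\int_M\langle H,X\rangle\le-\Vol M+\frac1n\int_M|X^\top|^2.
\end{equation}
Now compute $\int_M|H+\mu X|^2$ in two ways, using that $H$ is normal to $M$, and insert \eqref{ineq-Minkowski}:
\begin{align*}
\int_M|H+\mu X^\bot|^2&+\mu^2\int_M|X^\top|^2
=\int_M|H|^2+2\mu\int_M\langle H,X\rangle+\mu^2\int_M|X|^2\\
&\le\int_M|H|^2-2\mu\Vol M+\frac{2\mu}{n}\int_M|X^\top|^2+\mu^2\int_M|X|^2.
\end{align*}
This is \eqref{ineq-square}.
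\end{proof}

The proof of Theorem \ref{thm-main} is now finished.

\begin{rem}
Although it was not needed, \eqref{ineq-product} is also a special case of \eqref{ineq-square}. For $n\ge2$ and any $p$, take $\mu=\Vol M/\int_M|X|^2$, which exceeds $1$ because $|X|<1$.
\end{rem}

\section{Total squared curvature of closed curves}

We keep the normalization $\delta=-1$. For a closed curve $\gamma$ of length $l$ we have $n=1$, $|H|^2=\kappa^2$ and $\lambda_1=4\pi^2/l^2$.

\begin{proof}[Proof of Theorem \ref{thm-curve}]
Take $\mu=1+4\pi^2/l^2$ and $p$ as in Lemma \ref{lem-center}. The hypothesis $l\le2\pi$ says exactly that $\mu\ge2$. So the three terms on the right of \eqref{ineq-square} are again nonnegative, and $\int_\gamma\kappa^2\,ds\ge\mu l$, which is \eqref{ineq-curve}.

If equality holds, the third term vanishes, so \eqref{ineq-dF} is an equality for the unit tangent $v$ of $\gamma$. The first inequality in \eqref{ineq-dF} is strict wherever $r>0$ and $dr(v)\ne0$. Hence $X^\top=0$, and we conclude as in the proof of Theorem \ref{thm-main}.
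\end{proof}

\begin{rem}
For $l>2\pi$, keep the same point $p$, so that $\int_\gamma|X|^2\,ds\le l^3/(l^2+4\pi^2)$, but put $\mu=2$ in \eqref{ineq-square}. This gives
$$\int_\gamma\kappa^2\,ds\ge4l-4\int_\gamma|X|^2\,ds\ge\frac{16\pi^2l}{l^2+4\pi^2}>\frac{8\pi^2}{l},$$
which sharpens \cite[Proposition 4.2]{NX}. It does not reach the bound $4\pi$ conjectured by Langer and Singer \cite{LS}; see \cite[Conjecture 1.3]{NX}.
\end{rem}

\end{document}
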